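\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\Fb}{\overline F}

\title{\bf Dead cores of equivariant Allen--Cahn minimizers:\\ a short proof by energy decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alikakos, Gazoulis and Zarnescu constructed entire equivariant minimizers of the vector Allen--Cahn energy which, for sub-quadratic potentials, coincide with the wells away from the interfaces. We prove their theorem from one cut-off inequality and the Sobolev inequality. The proof needs no regularization, regularity theory, density estimate or maximum principle, and it also covers the limiting exponent $\alpha=0$. As in the original construction, minimality holds among positive equivariant maps. An example shows that it cannot hold in general among all equivariant maps.
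\end{abstract}

\section{Introduction and Main Results}

Our subject is the energy
\begin{equation}\label{J}
J_\Omega(u)=\int_\Omega\Big(\frac12|\nabla u|^2+W(u)\Big)dx,\qquad u:\Omega\subset\R^n\to\R^n,
\end{equation}
where $W\ge0$ vanishes on a finite set $A$ of wells. Its formal Euler--Lagrange equation is
\begin{equation}\label{EL}
\Delta u=W_u(u).
\end{equation}

For smooth symmetric potentials, entire solutions joining all the wells go back to \cite{BGS} and \cite{GS}. General reflection groups were treated in \cite{AF1}, \cite{Al} and \cite{Fu}; see also the book \cite{AFS}. These solutions approach the wells exponentially. Alikakos, Gazoulis and Zarnescu \cite{AGZ} proved that if $W$ grows like $|u-a|^\alpha$ near each well $a$, with $0<\alpha<2$, then the wells are reached at a finite distance from the interfaces. The minimizer thus has a \emph{dead core} and a free boundary.

The proof in \cite{AGZ} smooths $W$ in order to invoke the earlier theory, and establishes a H\"older estimate and an energy bound of order $r^{n-1}$. The density estimate of \cite{CC}, \cite{AF2} then brings $u$ close to a well. A maximum principle for vector minimizers and a supersolution due to Sperb finally produce the dead core. Smyrnelis \cite{Sm} has a comparison principle that gives dead cores for very rough potentials, but it applies only once $u$ is confined to a ball on which $W$ is radially monotone. We use none of these steps.

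Let $G$ be a finite group generated by orthogonal reflections of $\R^n$. Each reflection $\gamma\in G$ fixes a hyperplane $\{x\cdot n_\gamma=0\}$, and these hyperplanes cut $\R^n$ into $|G|$ open convex cones, the chambers. Fix a chamber $F$ and orient the normals so that $F=\bigcap_\gamma\{x\cdot n_\gamma>0\}$. The other chambers are the sets $gF$, $g\in G$. A map $u$ is \emph{equivariant} if $u(gx)=gu(x)$ for all $g\in G$. We work under the hypotheses of \cite{AGZ}.

\medskip\noindent
\textbf{(H1)} $W:\R^n\to[0,\infty)$ is continuous and $\{W=0\}=A=\{a_1,\dots,a_N\}$, $N\ge2$. There are $\alpha\in(0,2)$ and $\rho_0,C^*>0$ such that, for $a\in A$ and $|\xi|=1$,
\[
\frac{d}{d\rho}W(a+\rho\xi)\ge\alpha C^*\rho^{\alpha-1},\qquad 0<\rho\le\rho_0 .
\]
\textbf{(H2)} $W$ is $G$-invariant and $\liminf_{|z|\to\infty}W(z)>0$.

\medskip\noindent
\textbf{(H3)} $A\cap\Fb=\{a_1\}$ and $a_1\ne0$. We put $D=\operatorname{Int}\bigcup_{g\in G_{a_1}}g\Fb$, where $G_{a_1}$ is the stabilizer of $a_1$.

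\begin{definition}\label{def}
Fix $M\ge|a_1|$ and a $G$-invariant open set $\Omega$. A map $u\in W^{1,2}_{loc}(\Omega;\R^n)$ is \emph{positive} if it is equivariant and $u(x)\in\Fb$ for a.e.\ $x\in F\cap\Omega$. Let $\cA(\Omega)$ be the set of positive maps with $|u|\le M$. We call $u\in\cA(\Omega)$ an \emph{equivariant minimizer} in $\Omega$ if $J_U(u)\le J_U(v)$ whenever $U\Subset\Omega$ is open and $v\in\cA(\Omega)$ agrees with $u$ outside $U$.
\end{definition}

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)} and let $M\ge|a_1|$. There is an equivariant minimizer $u:\R^n\to\R^n$, $|u|\le M$, with the following properties.
\begin{enumerate}
\item $u(x)=a_1$ if $x\in D$ and $d(x,\partial D)\ge d_0$.
\item $u(\Fb)\subset\Fb$ and $u(\overline D)\subset\overline D$.
\end{enumerate}
The constant $d_0$ depends only on $n$, $|G|$, $M$, $\alpha$ and the constants of $W$ in Lemma \ref{pot}. It tends to infinity as $\alpha\to2$. If moreover
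\begin{equation}\label{rad}
W(tz)\ge W(z)\qquad\text{for }|z|=M,\ t\ge1,
\end{equation}
then $u$ is minimizing among all positive maps, with no bound on the competitors.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1]{AGZ} with the class of competitors written out. Two points need comment.

(a) The paper \cite{AGZ} speaks both of minimality among equivariant maps and, in Step 2 of its proof, of minimality among positive ones. The second is what the underlying construction provides (see \cite[\S4]{Al}). With the first reading the theorem is false, by Proposition \ref{ex} below, and hence it is also false for arbitrary perturbations.

(b) The proof in \cite{AGZ} takes the bound $|u|\le M$ from \cite[Lemma 6.1]{AFS}. That construction assumes \eqref{rad} (see \cite[Hypothesis 2]{Al}). Condition \eqref{rad} holds for the model potential $\prod_i|u-a_i|^\alpha$. It also follows from the condition $W_u(u)\cdot u\ge0$ for $|u|\ge M$, which \cite{AGZ} proposes as a source of $L^\infty$ bounds. When \eqref{rad} fails for every $M$, we do not remove the bound from the competitors, and the argument of \cite{AGZ} does not cover that case either.
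\end{remark}

The dead core is a property of every minimizer, however it is constructed.

\begin{proposition}\label{core}
Assume {\rm(H1)--(H3)}. There is $d_0$, as in Theorem \ref{main}, such that every equivariant minimizer in $\R^n$ equals $a_1$ a.e.\ in $B_1(x_0)$ whenever $B_{d_0}(x_0)\subset D$.
\end{proposition}

The next two results are not used in the proof of Theorem \ref{main}. They show that the positivity constraint does not affect the equation, and that it cannot be dropped from the statement.

\begin{proposition}\label{eq}
The map $u$ of Theorem \ref{main} is H\"older continuous. If \eqref{rad} holds and $W\in C^1(\R^n\setminus A)$, then $u$ solves \eqref{EL} weakly in the open set $\{u\notin A\}$.
\end{proposition}

\begin{proposition}\label{ex}
For each $\alpha\in(0,2)$ there are $n$, $G$ and $W$ satisfying {\rm(H1)--(H3)} and \eqref{rad} for which no bounded equivariant map with properties {\rm1} and {\rm2} minimizes $J$ under all bounded, compactly supported, equivariant perturbations.
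\end{proposition}

The proof of Theorem \ref{main} has two ingredients.

\medskip\noindent\underline{The Cut-off Estimate}

\noindent We compare $u$ with $u+\eta^2(b-u)$, where $\eta$ is a cut-off function and $b\in\cA$. This is allowed because $\cA$ is convex. The choice $b=0$ bounds the energy, the choice $b=a_1$ makes it decay, and a general $b$ lets minimality pass to limits.

\medskip\noindent\underline{The Energy Decay}

\noindent Moving $u$ towards $a_1$ along a segment increases $W$ by at most a fixed factor, even when $u$ is far from $a_1$. Hence the energy drops by a fixed factor across a shell, and we never need $u$ to be pointwise close to $a_1$. Since $\alpha<2$, the shells can be taken so thin that their widths have a finite sum.

\medskip
The techniques are classical. Absorbing the energy of the shell is Widman's hole-filling \cite{Wi}, applied to minimizers by Giaquinta and Giusti \cite{GG}. Obtaining exact vanishing from local energies and interpolation is the method of Antontsev \cite{An} and D\'iaz and V\'eron \cite{DV}. The class of positive maps comes from \cite{AF1}. Our contribution is to see that these suffice for the whole theorem.

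Section 2 contains three lemmas, and Section 3 proves Proposition \ref{core} and Theorem \ref{main}. Propositions \ref{eq} and \ref{ex} are proved in Appendices A and B.

\section{Basic Lemmas}

Throughout, $K=\Fb\cap\overline{B_M}$ and $L=\sup_{|z|\le M}W(z)$. The set $K$ is compact and convex, and it contains $0$ and $a_1$.

\subsection{The potential}

\begin{lemma}\label{pot}
Besides the bound $L$, there are constants $c>0$ and $\Lambda\ge1$ such that
\[
W(z)\ge c|z-a_1|^\alpha,\qquad W\big(a_1+t(z-a_1)\big)\le\Lambda W(z)\qquad(z\in K,\ 0\le t\le1).
\]
\end{lemma}

\begin{proof}
For $|z-a_1|\le\rho_0$, (H1) gives both inequalities with constants $C^*$ and $1$. On the compact set $K\cap\{|z-a_1|\ge\rho_0\}$ we have $W\ge\mu$ for some $\mu>0$, by (H3). There they hold with constants $\mu(2M)^{-\alpha}$ and $L/\mu$.
\end{proof}

\subsection{The Cut-off Estimate}

Given $x_0\in\R^n$, write $U_r=\bigcup_{g\in G}B_r(gx_0)$. For $x_0=0$ this is the ball $B_r$.

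\begin{lemma}\label{cut}
Let $u$ be an equivariant minimizer in $\Omega$, let $0<r<s$ with $U_s\Subset\Omega$, and let $b\in\cA(U_s)$ with $\nabla b\in L^2(U_s)$. Then
\begin{equation}\label{cutoff}
J_{U_r}(u)\le J_{U_r}(b)+\int_{U_s\setminus U_r}\Big(|\nabla b|^2+\frac{4|u-b|^2}{(s-r)^2}+W(v)\Big)dx,
\end{equation}
where $v(x)$ lies on the segment from $u(x)$ to $b(x)$. In particular, with $C_0=2^n|G||B_1|(4M^2+L)$,
\begin{equation}\label{bound}
J_{U_r}(u)\le C_0r^n\qquad\text{if }r\ge1\text{ and }U_{r+1}\Subset\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta$ be the function of $d(x,Gx_0)$ that equals $1$ on $[0,r]$, equals $0$ on $[s,\infty)$ and is affine in between. Put $v=u+\eta^2(b-u)$. As $\eta$ is $G$-invariant and $K$ is convex, $v\in\cA(\Omega)$. Also $v=b$ in $U_r$ and $v=u$ outside $U_s$. We have
\[
\nabla v=(1-\eta^2)\nabla u+\eta P,\qquad P=\eta\nabla b+2(b-u)\otimes\nabla\eta .
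\]
Since $(1-\eta^2)+\eta^2=1$, the Cauchy--Schwarz inequality gives $|\nabla v|^2\le(1-\eta^2)|\nabla u|^2+|P|^2$. Therefore
\[
\frac12|\nabla v|^2\le\frac12|\nabla u|^2+|\nabla b|^2+\frac{4|u-b|^2}{(s-r)^2}.
\]
Use this on the shell $U_s\setminus U_r$ in the inequality $J_{U_s}(u)\le J_{U_s}(v)$. The integral of $\frac12|\nabla u|^2$ over the shell cancels, and dropping $W(u)\ge0$ there gives \eqref{cutoff}. For \eqref{bound}, take $b=0$ and $s=r+1$.
\end{proof}

\subsection{An interpolation inequality}

\begin{lemma}\label{int}
Let $B$ be a ball of radius at least $1$ and let $q\in W^{1,2}(B)$, $0\le q\le2M$. Put $I=\int_B(|\nabla q|^2+q^\alpha)\,dx$. Then, with $C=C(n,M)$,
\[
\int_Bq^2\,dx\le CI^{1+\delta},\qquad \delta=\frac{2-\alpha}{n(2-\alpha)+\alpha}\in\Big(0,\frac1n\Big).
\]
\end{lemma}

\begin{proof}
The Sobolev inequality $\|f\|_{L^{n/(n-1)}(B)}\le C_n\int_B(|\nabla f|+|f|)\,dx$ holds on the unit ball, and by scaling on every larger ball. Applied to $f=q^2$, it gives $\|q^2\|_{L^{n/(n-1)}(B)}\le CI$, because $q^2\le(2M)^{2-\alpha}q^\alpha$. For $t>0$ we have $|\{q>t\}|\le t^{-\alpha}I$. Splitting $B$ at the level $t$ and using H\"older's inequality,
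\[
\int_Bq^2\,dx\le t^{2-\alpha}I+C(t^{-\alpha}I)^{1/n}I .
\]
We may assume $I>0$. The choice $t=I^{\delta/(2-\alpha)}$ makes both terms multiples of $I^{1+\delta}$.
\end{proof}

\section{Proofs}

\subsection{Proof of Proposition \ref{core}}

Let $B_R(x_0)\subset D$, with $R\ge1$ to be chosen, and put $E(r)=J_{U_r}(u)$. Two sets $gD$ and $g'D$ coincide if $ga_1=g'a_1$. Otherwise they share no chamber, and so are disjoint. Thus the rule $b=ga_1$ on $gD$ defines a locally constant map $b\in\cA(U_R)$ with zero energy.

Let $1\le r<s\le R$ and let $v$ be as in Lemma \ref{cut}. By Lemma \ref{pot},
\[
c|u-b|^\alpha\le W(u),\qquad W(v)\le\Lambda W(u)
\]
a.e.\ in $F\cap U_s$, and by symmetry a.e.\ in $U_s$. The first inequality and Lemma \ref{int}, applied to $q=|u-a_1|$, give
\[
\int_{U_s}|u-b|^2dx\le|G|\int_{B_s(x_0)}q^2\,dx\le C_1E(s)^{1+\delta},
\]
with $C_1=C_1(n,|G|,M,c)\ge1$. The second inequality and \eqref{cutoff} then give
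\[
E(r)\le\Lambda\big(E(s)-E(r)\big)+\frac{4C_1E(s)^{1+\delta}}{(s-r)^2},
\]
that is,
\begin{equation}\label{decay}
(1+\Lambda)E(r)\le\Big(\Lambda+\frac{4C_1E(s)^\delta}{(s-r)^2}\Big)E(s).
\end{equation}

Set
\[
\theta=\frac{\Lambda+\frac12}{\Lambda+1}<1,\qquad E_j=C_0R^n\theta^j,\qquad h_j=(8C_1E_j^\delta)^{1/2}.
\]
Since $n\delta<1$,
\[
\sum_{j\ge0}h_j=C_2R^{n\delta/2}\le C_2\sqrt R,\qquad C_2=\frac{(8C_1C_0^\delta)^{1/2}}{1-\theta^{\delta/2}} .
\]
Choose $R=d_0:=(1+C_2)^2$. Then the sum is at most $R-1$, so the radii $r_0=R$, $r_{j+1}=r_j-h_j$ all exceed $1$.

By \eqref{bound}, $E(r_0)\le E_0$. If $E(r_j)\le E_j$, then \eqref{decay} gives $E(r_{j+1})\le\theta E_j=E_{j+1}$. Hence $E(1)\le E_j$ for every $j$. So $E(1)=0$, and $u=a_1$ a.e.\ in $B_1(x_0)$. Finally, if $\alpha\to2$ with the other constants fixed, then $\delta\to0$ and $d_0\to\infty$. \qed

\subsection{Proof of Theorem \ref{main}}

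\underline{Step 1} (Existence). The class $\cA(B_k)$ contains $0$, is bounded in $L^\infty$, and its constraints survive a.e.\ convergence. So the direct method gives a minimizer $u_k$ of $J_{B_k}$ over $\cA(B_k)$, with no boundary condition. By \eqref{bound} with $x_0=0$, a subsequence converges weakly in $W^{1,2}_{loc}$, strongly in $L^2_{loc}$ and a.e.\ to some $u\in\cA(\R^n)$.

Let $b\in\cA(\R^n)$ agree with $u$ outside a ball $B_r$. For $r<s<k$, \eqref{cutoff} gives
\[
J_{B_r}(u_k)\le J_{B_r}(b)+\int_{B_s\setminus B_r}\Big(|\nabla u|^2+\frac{4|u_k-u|^2}{(s-r)^2}+L\Big)dx .
\]
Let $k\to\infty$, using lower semicontinuity on the left, and then let $s\downarrow r$. We get $J_{B_r}(u)\le J_{B_r}(b)$, so $u$ is an equivariant minimizer in $\R^n$.

\medskip\noindent
\underline{Step 2} (Dead core and positivity). Define $u(x)$ at every point as the limit of the averages of $u$ over $B_\rho(x)$ as $\rho\to0$, and as $0$ if there is no limit. This representative is equivariant everywhere, and Proposition \ref{core} gives property 1.

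Let $\gamma\in G$ be a reflection. Each chamber lies on one side of $\{x\cdot n_\gamma=0\}$, so $u\cdot n_\gamma\ge0$ a.e.\ in $\{x\cdot n_\gamma>0\}$. By averaging, this holds at every point of that half-space. On the hyperplane itself, equivariance gives $u\cdot n_\gamma=0$. Thus $u(\Fb)\subset\Fb$. Since $\overline D=\bigcup_{g\in G_{a_1}}g\Fb$, also $u(\overline D)\subset\overline D$.

\medskip\noindent
\underline{Step 3} (Unbounded competitors). Let $T$ be the nearest point projection onto $\overline{B_M}$. It is $1$-Lipschitz, commutes with $G$ and preserves $\Fb$. Under \eqref{rad} we also have $W\circ T\le W$. So if $v$ is positive and agrees with $u$ outside a bounded open set $U$, then $T\circ v\in\cA(\R^n)$ and $J_U(u)\le J_U(T\circ v)\le J_U(v)$. \qed

\begin{remark}[$\alpha=0$]
Apart from Lemma \ref{pot}, we used only that $W\ge0$ is invariant, locally bounded and lower semicontinuous, with $W(a_1)=0$. For the characteristic function of $\R^n\setminus Ga_1$, Lemma \ref{pot} holds with exponent $1$, $c=1/(2M)$ and $\Lambda=1$, and \eqref{rad} holds too. So Theorem \ref{main} is valid for this potential. For $\alpha=0$, \cite{AGZ} obtains estimates on the measure of the dead core but not property 1.
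\end{remark}

\appendix
\section{The Euler--Lagrange equation}

We prove Proposition \ref{eq}. A projection takes the place of the gradient flow used in \cite{AF1} and \cite{Al}.

Let $\nu_1,\dots,\nu_l$ be the inner unit normals to the facets of $F$. They are simple roots, so $\nu_i\cdot\nu_j\le0$ for $i\ne j$ \cite[\S1.3]{Hu}. The nearest point projection $\Pi$ onto $\Fb$ satisfies
\begin{equation}\label{kkt}
\Pi z=z+\sum_j\lambda_j\nu_j,\qquad\lambda_j\ge0,\qquad\lambda_j\,(\Pi z\cdot\nu_j)=0 .
\end{equation}
If $z\cdot\nu_i=0$, then $\Pi z\cdot\nu_i=0$. Indeed, $\Pi z\cdot\nu_i>0$ would force $\lambda_i=0$, and then $\Pi z\cdot\nu_i\le0$.

Let $v\in W^{1,2}_{loc}$ be any equivariant map that agrees with $u$ outside a bounded invariant open set $U$. Define $\hat v=T\Pi v$ on $F$ and extend it equivariantly. On each facet the trace of $v$ is fixed by the corresponding reflection, and by the above so is the trace of $\hat v$. Hence the pieces of $\hat v$ match and $\hat v\in\cA(\R^n)$. Also $|\nabla\hat v|\le|\nabla v|$, and $\hat v=u$ outside $U$. Therefore
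\begin{equation}\label{proj}
J_U(u)\le\int_U\Big(\frac12|\nabla v|^2+W(\hat v)\Big)dx .
\end{equation}
For a map $\phi$, let $\bar\phi(x)=|G|^{-1}\sum_gg^{-1}\phi(gx)$ be its equivariant part.

\medskip\noindent
1. \emph{Continuity.} This is the harmonic replacement argument of \cite{ACF}, also used in \cite{AGZ}. Let $B=B_r(x_0)$, and choose $\phi\in W^{1,2}_0(B;\R^n)$ so that $u+\phi$ is harmonic in $B$. By convexity and symmetry,
\[
\int_{U_r}|\nabla(u+\bar\phi)|^2\le\int_{U_r}|\nabla(u+\phi)|^2=\int_{U_r}|\nabla u|^2-\int_B|\nabla\phi|^2 .
\]
So \eqref{proj} with $v=u+\bar\phi$ gives $\int_B|\nabla\phi|^2\le2L|G||B|$. Let $m(r)$ be the root mean square of $|\nabla u|$ over $B_r(x_0)$. The function $|\nabla(u+\phi)|^2$ is subharmonic in $B$ and has mean at most $m(r)^2$ there. Hence $m(r/2)\le m(r)+C$. With \eqref{bound} this gives $m(r)\le C(1+|\log r|)$ for $r\le1$, uniformly in $x_0$. By Morrey's criterion \cite[Theorem 7.19]{GT}, $u\in C^\beta$ for every $\beta<1$.

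\medskip\noindent
2. \emph{The equation.} Let $\phi\in C_c^\infty(\{u\notin A\};\R^n)$. The integral $\int(\nabla u\cdot\nabla\phi+W_u(u)\cdot\phi)\,dx$ does not change if $\phi$ is replaced by $\bar\phi$, so we may take $\phi$ equivariant. Put $v=u+t\phi$, with $|t|$ small.

On $F$ we have $|\Pi v-v|\le|t\phi|$. By invariance, $W_u(z)\cdot\nu_j=0$ whenever $z\notin A$ and $z\cdot\nu_j=0$. So \eqref{kkt} gives $W_u(\Pi v)\cdot(\Pi v-v)=0$ on $F\cap\operatorname{supp}\phi$. Together with \eqref{rad}, this yields
\[
W(\hat v)\le W(\Pi v)=W(v)+o(t)\qquad\text{uniformly on }F.
\]
By \eqref{proj}, $J_U(u)\le J_U(u+t\phi)+o(t)$ for both signs of $t$. Thus the first variation vanishes. \qed

\section{The positivity constraint cannot be removed}

We prove Proposition \ref{ex}. The idea is that in high dimension the facets of a chamber have very different areas. Assigning a different well to $F$ moves an interface from a large facet to a small one.

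\medskip\noindent
1. \emph{The group.} Let $n=2k+1$, let $G$ permute the coordinates, and let $F=\{x_1>\dots>x_n\}$. Put $p_j(x)=(x_j-x_{j+1})/\sqrt2$. Let $w_j$ be the area of the facet $\{p_j=0\}$ of $F$ inside $B_1$, and let $w_0$ be the area of $S=F\cap\partial B_1$. The divergence theorem for constant vector fields on $F\cap B_1$ gives
\[
w_j=\sqrt2\int_S(x_1+\dots+x_j)\,d\mathcal H^{n-1}.
\]
So $w_1\le\sqrt2\,w_0$. The symmetry $x\mapsto-(x_n,\dots,x_1)$ gives $w_k=w_{k+1}$.

The sum of the $k$ largest coordinates is a $G$-invariant function. It equals $x_1+\dots+x_k$ on $F$, and it is everywhere at least $\sum_{i\le k}\max(x_{2i-1},x_{2i})$. Averaging over the sphere, we see that $w_k/w_0$ is at least $k$ times the spherical mean of $|x_1|$. That mean is of order $n^{-1/2}$. So we can fix $k\ge2$ with
\begin{equation}\label{areas}
w_1+2w_0<\tfrac13w_k .
\end{equation}

\noindent
2. \emph{The potential.} Let
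\[
a_1=(1,\dots,1,0,-1,\dots,-1),\qquad b=(0,1,\dots,1,-1,\dots,-1),
\]
each with $k$ entries $1$ and $k$ entries $-1$, and let $A=Ga_1$. Then $b\in A$, and $p_j(b)=0$ unless $j=1$ or $j=k+1$. For $x\in F$ we have $d(x,\partial D)=\min(p_k,p_{k+1})$.

Put $W(z)=f(d(z,A))$, where $f$ is smooth and positive on $(0,\infty)$, $f(t)=t^\alpha$ for $0\le t\le\frac14$, and $f=\varepsilon$ on $[\frac12,\infty)$. Distinct wells are at least $\sqrt2$ apart. So (H1)--(H3) hold, and \eqref{rad} holds for $M\ge|a_1|+1$. Choose $\varepsilon$ so small that
\[
\sigma':=\int_0^{|a_1|}\sqrt{2f}\,dt\le\frac32\,\sigma,\qquad\text{where }\sigma:=\int_0^{1/2}\sqrt{2f}\,dt .
\]
All wells have the same norm, so $W(\tau a)=f((1-\tau)|a_1|)$ for $a\in A$ and $\tau\in[0,1]$. Let $\psi$ solve $|a_1|\psi'=\sqrt{2W(\psi a_1)}$ with $\psi(0)=0$. Since $\alpha<2$, it reaches $1$ at a finite time $\ell$, and we set $\psi=1$ afterwards. For each $a\in A$ the path $\psi a$ has energy $\sigma'$.

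\medskip
Suppose now that $u$ is bounded, has properties 1 and 2, and is minimizing under equivariant perturbations. Let $R$ be large.

\medskip\noindent
3. \emph{Lower bound.} Let $\lambda=d_0+1$ and $j\in\{k,k+1\}$. Consider the points $y\in B_{R-\lambda}$ with $p_j(y)=0$ and $p_i(y)>2\lambda$ for all $i\ne j$. From each of them draw the inner normal segment of length $\lambda$. All these segments are disjoint and lie in $F\cap B_R$. On almost every one, $u$ starts in the hyperplane $\{p_j=0\}$, whose distance from $a_1$ is $1/\sqrt2>\frac12$, and ends at $a_1$. Since $\frac12|u'|^2+W(u)\ge\sqrt{2W(u)}\,|u'|$, the segment carries energy at least $\sigma$. Thus
\[
J_{F\cap B_R}(u)\ge2\sigma w_kR^{n-1}-O(R^{n-2}).
\]

\noindent
4. \emph{A competitor.} On $F$ define
\[
v=\begin{cases}\psi\big(\min\{p_1,\,p_{k+1},\,R-|x|\}\big)\,b,&|x|\le R,\\[2pt] \psi(|x|-R)\,u,&|x|\ge R.\end{cases}
\]
On each facet its values are fixed by the corresponding reflection. So $v$ extends to an equivariant map in $W^{1,2}_{loc}$, equal to $u$ outside $B_{R+\ell}$.

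In $F\cap B_R$ the energy of $v$ lies in three layers of width $\ell$, and is at most $\sigma'(w_1+w_{k+1}+w_0)R^{n-1}+O(R^{n-2})$. In the shell $F\cap(B_{R+\ell}\setminus B_R)$, the part where $\min(p_k,p_{k+1})>d_0$ has $u=a_1$ and contributes at most $\sigma'w_0(R+\ell)^{n-1}$. The rest of the shell is covered by $O(R^{n-2})$ unit balls. On each of them the energy of $v$ is bounded, by \eqref{bound}, because $u$ satisfies Definition \ref{def} for large $M$.

Minimality gives $J_{F\cap B_{R+\ell}}(u)\le J_{F\cap B_{R+\ell}}(v)$. Divide by $R^{n-1}$, let $R\to\infty$ and use \eqref{areas}:
\[
2\sigma w_k\le\sigma'(w_1+w_k+2w_0)<\frac32\sigma\cdot\frac43w_k=2\sigma w_k .
\]
This contradiction proves Proposition \ref{ex}. \qed

\end{document}
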